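\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cS}{{\cal S}}
\newcommand{\cE}{{\cal E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sql}{\sqrt{\lambda}}
\newcommand{\sn}{\,{\rm sn}}
\newcommand{\cn}{\,{\rm cn}}
\newcommand{\dn}{\,{\rm dn}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ha}{\tfrac12}
\newcommand{\rf}[1]{(\ref{#1})}

\begin{document}

\begin{center}
{\Large\bf Convergence and large-order behaviour\\[2mm]
of the short string expansion in $AdS_5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The 1-loop correction to the energy of the folded string spinning in $AdS_5$
has been expanded in the small spin $\cS=S/\sql$ to a finite number of orders.
Here we study the full series. We prove that its radius of convergence is
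$\cS_*\approx0.2266$, a number expressed through $\Gamma(\frac14)$ and smaller
than the radius of the classical series, and we find the large-order
asymptotics of its coefficients. We also show that the series converges for
every finite spin once it is rearranged in powers of $\tanh^2\rho_*$, where
$\rho_*$ is the radial extent of the string. The $n$-th coefficient then behaves
as $-\frac{3\ln2}{\pi n}$, so the 1-loop cusp anomaly is a large-order limit of
short string data. Each coefficient is given by a finite formula in terms of
odd zeta values.
\end{abstract}

\section{Introduction}

The folded string rotating about the center of $AdS_5$ \cite{dev,gkp} connects
two very different parts of the $AdS_5\times S^5$ spectrum. At small spin it
lies on the leading Regge trajectory of the flat-space string, while at large
spin it describes twist operators with dimension $S+f(\lambda)\ln S+\dots$.
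The quantum corrections in these two regimes are normally found from separate
expansions. It is natural to ask how far the short string expansion reaches,
and whether it contains the long string result.

Let us write the energy as $E=\sql\,\cE_0(\cS)+E_1(\cS)+\dots$, with
$\cS=S/\sql$. The 1-loop term was expressed through 2d determinants in
\cite{ft}, where it was shown that $E_1\approx-\frac{3\ln2}{\pi}\ln\cS$ at large
$\cS$. The expansion at small $\cS$ was initiated by Tirziu and Tseytlin
\cite{tt}. It has the form
\begin{equation}\label{ser}
\hat E_1=\sqrt{2\cS}\,\sum_{n=0}^\infty a_{n1}\,\cS^n\ ,
\end{equation}
where the hat means that a possible $\cS$-independent term is omitted. They
computed $a_{01}$ and $a_{11}$, projecting out the $\sigma$-independent modes,
and found a $\zeta(3)$ term in $a_{11}$. The determinants were then evaluated
exactly in \cite{bdfpt} by reducing them to the single-gap Lam\'e operator.
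This restored the omitted modes and gave further terms of \rf{ser}.

A parallel development started from the algebraic curve \cite{gssv}. Its
small spin expansion was carried to the order of $a_{31}$ in \cite{gv} (see also
\cite{bm}). Together with the exact slope \cite{basso} and the quantum spectral
curve \cite{glsv,egr}, it has led to several terms in the strong coupling
expansion of the Konishi dimension. A systematic solution of the quantum
spectral curve at strong coupling was recently given in \cite{dru}, where the
Konishi dimension is found to tenth order and the dependence on general $S$ is
determined order by order. These results fix finitely many of the $a_{n1}$. We
are not aware of an earlier determination of the domain of convergence of
\rf{ser} or of its large-order behaviour.

We shall consider two versions of the 1-loop energy, defined in \rf{Ep} and
\rf{Ea} below. The first, $E_1^{\rm p}=1+\hat E_1$, has periodic fermions as in
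\cite{tt,bdfpt}. The second, $E_1^{\rm a}=\hat E_1$, has antiperiodic fermions
and reproduces the algebraic curve coefficients of \cite{gv}. The following
statements hold for both.

\medskip\noindent
(i) \ The radius of convergence of \rf{ser} is exactly
\begin{equation}\label{rad}
\cS_*=\frac{\Gamma(\frac14)^2}{4\sqrt2\,\pi^{3/2}}
-\frac{\sqrt{2\pi}}{\Gamma(\frac14)^2}\approx0.2266\ ,
\end{equation}
and for $n\to\infty$
\begin{equation}\label{asy}
a_{n1}=\frac{\Gamma(\frac14)}{2^{5/4}\pi^{3/4}}\,
\frac{(-1)^n}{n^{3/2}\,\cS_*^{\,n}}
\Big[1+\frac{6\varrho^2-12\varrho-3}{8n}+O(n^{-2})\Big]\ ,\qquad
\varrho=\frac{\Gamma(\frac14)^4}{16\pi^2}-\frac12\ .
\end{equation}
The classical series has the larger radius $\cS_c\approx0.308$. The 1-loop
singularity at $\cS=-\cS_*$ occurs because the frequency of one transverse
$AdS_5$ mode vanishes there.

\medskip\noindent
(ii) \ Let $k=\tanh\rho_*$, where $\rho_*$ is the radial position of the folds,
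so that $0<k<1$ covers all spins $0<\cS<\infty$. The rearranged series
\begin{equation}\label{kser}
\hat E_1=k\sum_{n=0}^\infty e_n\,k^{2n}
\end{equation}
converges to the exact 1-loop energy for all $0<k<1$, and
\begin{equation}\label{cusp}
e_n=-\frac{3\ln2}{\pi\,n}+O\Big(\frac1{n\ln n}\Big)\ .
\end{equation}
Since $e_n$ is a rational linear combination of $a_{01},\dots,a_{n1}$, the short
string coefficients determine $E_1$ at any spin through a convergent series.
The 1-loop cusp anomaly is the limit of $n\,e_n$.

\medskip\noindent
(iii) \ Every $a_{n1}$ follows in finitely many steps from \rf{alla},\rf{allp}.
It is a rational linear combination of $1,\zeta(3),\dots,\zeta(2n+1)$, and also
of $\ln2$ in the periodic case. For $E_1^{\rm a}$ the first values are
\begin{align}
a_{01}&=-\tfrac14\ ,\qquad a_{11}=\tfrac3{16}-\tfrac34\zeta(3)\ ,\qquad
a_{21}=-\tfrac{129}{512}+\tfrac{39}{32}\zeta(3)+\tfrac{15}{16}\zeta(5)\ ,\nonumber\\
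a_{31}&=\tfrac{687}{2048}-\tfrac{1477}{512}\zeta(3)-\tfrac{305}{128}\zeta(5)
-\tfrac{315}{256}\zeta(7)\ ,\label{low}\\
a_{41}&=-\tfrac{21959}{131072}+\tfrac{33055}{4096}\zeta(3)
+\tfrac{13595}{2048}\zeta(5)+\tfrac{8855}{2048}\zeta(7)
+\tfrac{1785}{1024}\zeta(9)\ .\nonumber
\end{align}

\medskip
Our only input from string theory is the fluctuation spectrum of
\cite{ft,bdfpt}. The agreement of $E_1^{\rm a}$ with the algebraic curve is
checked through $a_{31}$. We do not prove it to all orders, and nothing below
relies on it.\footnote{The coefficient $a_{41}$ may also follow from the
general-spin results of \cite{dru}. We have not made that comparison.}

The main obstacle to (i) and (ii) is that eigenvalues of the Lam\'e operator
collide at complex values of its modulus. Takemura \cite{tak} gave the
condition for such branch points and located some of them numerically. We shall
prove that none of them is met in the unit disc of $k^2$.

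In section 2 we shall collect the fluctuation frequencies and define the 1-loop
sums. In section 3 these sums are evaluated to all orders in the spin. In
section 4 we shall continue them to complex $k^2$ and prove the convergence of
\rf{kser}. The large-order formulae are derived in section 5. Appendix A
contains the proof that there is no level crossing, Appendix B the comparison
with known coefficients, and Appendix C a closed form for the whole $\zeta(3)$
part of the energy.

\section{Folded spinning string and its fluctuation frequencies}

The solution is $t=\kappa\tau$, $\phi=w\tau$, $\rho=\rho(\sigma)$, with
$\rho'=\kappa\sn(w\sigma+\KK\,|\,k^2)$ and \cite{gkp,bdfpt}
\begin{equation}\label{cl}
k=\frac\kappa w\ ,\qquad w=\frac2\pi\KK\ ,\qquad
\cE_0=\frac2\pi\frac{k\,\EE}{1-k^2}\ ,\qquad
\cS=\frac2\pi\Big(\frac{\EE}{1-k^2}-\KK\Big)\ .
\end{equation}
The complete elliptic integrals $\KK,\EE$ have argument $k^2$ unless another one
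is shown. We denote the nome by $q=q(k^2)=\frac{k^2}{16}+\dots$, so that
$w=\theta_3^2(q)$ and $\kappa=\theta_2^2(q)$, and we set
\begin{equation}
r=\EE/\KK\ ,\qquad c=w^2(1-r)\ .
\end{equation}

In the static gauge there are five massless bosons, two bosons $\beta$, one
boson $\phi$ and $4+4$ fermions $\psi_\pm$. The squared frequencies are the
eigenvalues of $-\partial_\sigma^2+V$, where \cite{ft,bdfpt}
\begin{equation}
V_\beta=2\rho'^2\ ,\qquad V_\phi=2\rho'^2+\frac{2\kappa^2w^2}{\rho'^2}\ ,\qquad
V_{\psi_\pm}=\rho'^2\pm\rho''\ .
\end{equation}
As found in \cite{bdfpt}, shifts of $\sigma$ and a Landen transformation relate
all three to
\begin{equation}\label{lame}
{\cal L}=-\partial_\sigma^2+\mu L^2\big[2\sn^2(L\sigma|\mu)-1\big]\ ,\qquad
L=\tfrac2\pi\KK(\mu)\ .
\end{equation}
Let $p$ be the nome of $\mu$, and let $M=L^2\,\EE(\mu)/\KK(\mu)$. The bosonic
operators are
\begin{equation}\label{tab}
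\begin{array}{llllll}
\beta: & {\cal L}+\kappa^2\ , & \mu=k^2\ , & p=q\ , & L=w\ , & M=w^2r\ ,\\[1mm]
\phi: & {\cal L}\ , & \mu=\frac{4k}{(1+k)^2}\ , & p=\sqrt q\ , & L=w+\kappa\ ,
& M=w^2(2r-1+k^2)\ .
\end{array}
\end{equation}
The fermionic operator is the $\phi$ operator with twice the period, so that
$\omega_\psi(n)=\ha\omega_\phi(2n)$.

The spectrum of \rf{lame} is given by Hermite's solution \cite{ww}. Define
\begin{equation}\label{ZD}
Z(v)=\frac{\theta_4'(v)}{\theta_4(v)}=4\sum_{l\ge1}\frac{p^l\sin2lv}{1-p^{2l}}\ ,
\qquad
D(v)=L\dn(Lv|\mu)=1+4\sum_{l\ge1}\frac{p^l\cos2lv}{1+p^{2l}}\ .
\end{equation}
The function $e^{-\sigma Z(v)}\theta_1(\sigma+v)/\theta_4(\sigma)$ is an
eigenfunction of ${\cal L}$ with eigenvalue $D(v)^2$. Under
$\sigma\to\sigma+\pi$ it is multiplied by $e^{i\pi P}$, where $P=1+iZ(v)$. Thus
\begin{equation}\label{om}
\omega_\beta=\sqrt{D^2+\kappa^2}\ ,\qquad \omega_\phi=D\ ,
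\end{equation}
each with its own nome. From $Z'=D^2-M$ and the differential equation for dn we
get
\begin{equation}\label{dP}
\frac{dP}{dD}=\frac{D^2-M}{\sqrt{(D^2-L^2)\big(D^2-L^2(1-\mu)\big)}}\ .
\end{equation}
It will also be useful to have $P$ and $D$ in terms of $z=e^{-2iv}/p$ and
$Q=p^2$. For $|Q|<|z|<|Q|^{-1}$,
\begin{equation}\label{PD}
P=\frac{z+1}{z-1}-2\sum_{l\ge1}\frac{Q^l\,(z^l-z^{-l})}{1-Q^l}\ ,\qquad
D=\frac{z+1}{z-1}+2\sum_{l\ge1}\frac{Q^l\,(z^l-z^{-l})}{1+Q^l}\ .
\end{equation}
Both functions are odd under $z\to1/z$, and $P(z/Q)=P(z)+2$.

The $2\pi$-periodic modes have integer $P=n$. For $n=0$ one has $D=0$. For $n=1$
there are two band edges, $D=L$ and $D=L\sqrt{1-\mu}$, located at $v=0$ and
$v=\frac\pi2$. We let $\omega(1)$ denote the average of their frequencies:
\begin{equation}\label{edge}
\omega_\beta(1)=\ha\big(w+\sqrt{w^2+\kappa^2}\,\big)\ ,\qquad \omega_\phi(1)=w\ .
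\end{equation}
Each $n\ge2$ gives a double eigenvalue with $D>L$. It corresponds to the root
$z_n$ of $P(z)=n$ that reduces to $\frac{n+1}{n-1}$ at $Q=0$. Writing
$\omega(n)=n+\delta(n)$, we find from \rf{tab} and \rf{dP}
\begin{equation}\label{uv}
\delta_\beta(n)=\frac cn+O(n^{-3})\ ,\qquad \delta_\phi(n)=\frac{2c}n+O(n^{-3})\ .
\end{equation}

For periodic fermions the 1-loop energy is
$\frac1{2\kappa}\sum_{n\in\mathbb Z}(5|n|+2\omega_\beta+\omega_\phi-8\omega_\psi)$,
i.e.\footnote{This equals the determinant expression of \cite{bdfpt}. By \rf{uv}
the graded sum of $\omega^2$ at fixed $n$ is $O(n^{-2})$, so the sum over $n$ and
the integral over the euclidean frequency converge absolutely and may be
interchanged.}
\begin{equation}\label{Ep}
\kappa E_1^{\rm p}=\kappa+\sum_{n\ge1}
\big[2\delta_\beta(n)+\delta_\phi(n)-4\delta_\phi(2n)\big]\ .
\end{equation}
For antiperiodic fermions one has to say how the modes are grouped. Following
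the pattern of the algebraic curve sum in \cite{bm}, we take the $n$-th term to
be $4n+(n-1)+2\omega_\beta(n)+\omega_\phi(n+1)-4\omega_\psi(n-\ha)
-4\omega_\psi(n+\ha)$. This defines
\begin{equation}\label{Ea}
\kappa E_1^{\rm a}=\sum_{n\ge1}\big[2\delta_\beta(n)+\delta_\phi(n+1)
-2\delta_\phi(2n-1)-2\delta_\phi(2n+1)\big]\ .
\end{equation}
Both sums converge absolutely by \rf{uv}.

\section{1-loop correction to all orders in the small spin expansion}

Let $q$ be small and put $t=\frac{z+1}{z-1}$. By \rf{PD}, $P=t+O(Q)$ and
$D=t+O(Q)$ uniformly outside fixed small circles around $t=\pm1$. Hence each
frequency is an odd analytic function of $P$ outside small circles around
$P=0,\pm1$, and $\omega-P\to0$ at infinity. The circle around $P=0$ is needed
only for the square root in $\omega_\beta$.

By Cauchy's formula, $\omega-P$ is the sum of the principal parts of its Laurent
series on these circles. The coefficient of $(P-1)^{-j}$ is
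$\frac1{2\pi i}\oint(P-1)^{j-1}\omega\,dP$. The contour is a circle $|z|=R\gg1$,
and it can be moved to $|z|=|p|^{-1}$, i.e.\ to $0\le v\le\pi$, because
$D\approx1$ in between. There $P-1=iZ(v)$ is odd in $v$ and $\omega$ is even, so
the coefficients with even $j$ vanish. Therefore
\begin{equation}\label{pf}
\delta_\beta(n)=A(n)+B(n-1)+B(n+1)\ ,\qquad \delta_\phi(n)=C(n-1)+C(n+1)\ ,
\end{equation}
where $A(y)=\sum_jA_jy^{-j}$, and similarly for $B$ and $C$, with $j=1,3,5,\dots$.
The coefficients are
\begin{align}
B_j&=\frac{(-1)^{\frac{j-1}2}}{2\pi}\int_0^\pi dv\;Z^{j-1}Z'\,
\sqrt{D^2+\kappa^2}\ \Big|_{p=q}\ ,\label{Bj}\\
C_j&=\frac{(-1)^{\frac{j-1}2}}{2\pi}\int_0^\pi dv\;Z^{j-1}Z'\,D\ \Big|_{p=\sqrt q}\ .
\label{Cj}
\end{align}
To find $A_j=-\frac1{2\pi ij}\oint P^jd\omega_\beta$ we shrink the contour onto
the cut of the square root, where $D=i\kappa\cos\chi$ and
$\omega_\beta=-\kappa\sin\chi$. Then \rf{dP} gives
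\begin{equation}\label{Aj}
A_j=\frac{(-1)^{\frac{j-1}2}\kappa}{2\pi j}\int_0^{2\pi}d\chi\,\cos\chi\,
\bigg[\int_0^{\kappa\cos\chi}\frac{(w^2r+u^2)\,du}
{\sqrt{(w^2+u^2)(w^2-\kappa^2+u^2)}}\bigg]^j\ .
\end{equation}

Equation \rf{pf} was derived for $n\ge2$. It also holds for the averages
\rf{edge} if we set $B(0)=C(0)=0$. Indeed, the regular part of $\omega$ at $P=1$
is $\frac1{2\pi i}\oint\frac{\omega\,dP}{P-1}=\frac1{2\pi i}\int\omega\frac{Z'}Zdv$,
taken over a period below the real $v$ axis. By the argument principle, $Z$ has
just the two zeros $v=0,\frac\pi2$ in the annulus $R\le|z|\le(R|Q|)^{-1}$. The
integrand is odd in $v$, so the integral is half the sum of the two residues.
This is the average of the band edge frequencies.

We can now insert \rf{pf} into \rf{Ep},\rf{Ea}. The harmonic sums coming from
$j=1$ cancel, since \rf{uv} implies
\begin{equation}\label{sr}
A_1+2B_1=C_1=c\ .
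\end{equation}
For $j\ge3$ the double series converges absolutely, as the coefficients decrease
geometrically. Using $C(2)=\delta_\phi(1)=w-1$, we obtain
\begin{align}
\kappa E_1^{\rm a}&=w-1-\sum_{j\ge1}(2B_j+C_j)
+\sum_{j\ge3}\zeta(j)\big[2A_j+4B_j+(2-2^{3-j})C_j\big]\ ,\label{alla}\\
\kappa E_1^{\rm p}&=\kappa-8c\ln2+\sum_{j\ge1}(3C_j-2B_j)
+\sum_{j\ge3}\zeta(j)\big[2A_j+4B_j+(2^{3-j}-6)C_j\big]\ ,\label{allp}
\end{align}
where all sums are over odd $j$.

When \rf{Bj}--\rf{Aj} are expanded in $q$, the integrands become trigonometric
polynomials with rational coefficients. The constant term of $\omega$ contributes
a total derivative to \rf{Bj},\rf{Cj}, so
\begin{equation}
A_j\,,\ C_j=O\big(q^{\frac{j+1}2}\big)\ ,\qquad B_j=O(q^{j+1})\ .
\end{equation}
Also, $\cS=8q+\dots$ and $\kappa\sqrt{2\cS}=16q+\dots$ are power series with
rational coefficients. Only the terms with $j\le2n+1$ therefore contribute to
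$a_{n1}$, which proves (iii).

\section{1-loop correction for complex values of the modulus}

We shall now show that
\begin{equation}\label{main}
k\,\hat E_1=\sqrt{1+k^2}+H(k^2)\ ,
\end{equation}
where $H$ is analytic in an open set containing the whole disc $|k^2|\le1$ except
the point $k^2=1$. The square root is the band edge $\sqrt{w^2+\kappa^2}$ in
\rf{edge}, whose eigenfunction is $\rho'$.

The functions $q(k^2)$ and $w(k^2)$ are analytic off the cut $[1,\infty)$. There
$|q|<1$ and $w\ne0$, and $q$ vanishes only at $k=0$. It is thus enough to continue
the modes $n\ge2$ and their sum along each segment $[0,k_0^2]$ with $|k_0|\le1$,
$k_0^2\neq1$.

Let us start with the roots $z_n$. The derivative $Z'=D^2-M$ has two zeros
$\pm v_c$ modulo the period lattice. The critical values of $P$ are therefore
\begin{equation}
1\pm iW+2\mathbb Z\ ,\qquad W=Z(v_c)\ ,
\end{equation}
and the equation $P=n$ can have a multiple root only if $iW$ is an integer. This
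is the branching condition of \cite{tak}. We prove in Appendix A that
\begin{equation}\label{nocross}
iW\notin\mathbb Z\qquad{\rm if}\qquad \mu=1-e^{-\xi}\ ,\quad |\im\xi|\le\pi\ ,\quad
\xi\ne0\ .
\end{equation}
For the two operators in \rf{tab} we have $\xi=-\ln(1-k^2)$ and
$\xi=2\ln\frac{1+k}{1-k}$. Both lie in this strip when $|k|\le1$, $k^2\ne1$. So
all roots of $P=n$ are simple for $k\ne0$, and $z_n$ is simple at $k=0$ by
\rf{PD}.

A root cannot escape to $z=0$ or $z=\infty$ either. On the circles
$|z|=|Q|^{-j-1/2}$ we have $P=2j+O(1)$, uniformly on any closed part of the segment
not containing $k=0$. For large $|j|$ the root cannot cross them. Nor can it
approach a pole of $P$. The implicit function theorem now continues $z_n$
along the entire segment. Since $D$ and $P$ have the same poles, $D(z_n)$ is
analytic there. This settles the $\phi$ modes and the fermions.

For the $\beta$ modes we must also check that $\omega_\beta^2(n)$ does not vanish.
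If it did, Hermite's function would be a non-zero periodic or antiperiodic
solution of $f_{xx}=2k^2\sn^2(x|k^2)f$ with $x=w\sigma$. Set $\sn\,x=\sin\chi$ and
$\Delta=\sqrt{1-k^2\sin^2\chi}$ with $\chi$ real, so that
$\partial_x=\Delta\partial_\chi$. Multiplying the equation by $\bar f/\Delta$ and
integrating over a period gives
\begin{equation}\label{virial}
\int_0^\pi d\chi\,\Big[\Delta\,|\partial_\chi f|^2
+\frac{2k^2\sin^2\chi}{\Delta}\,|f|^2\Big]=0\ .
\end{equation}
Let $\arg k^2=\vartheta\in[0,\pi)$. For $|k|\le1$ we have
$-\frac{\pi-\vartheta}4\le\arg\Delta\le0$. Both terms in \rf{virial} then have
arguments in the interval $[-\frac{\pi-\vartheta}4,\,\vartheta+\frac{\pi-\vartheta}4]$.
Its length $\frac{\pi+\vartheta}2$ is less than $\pi$, so \rf{virial} is
impossible. The lower half-plane follows by conjugation.

There remains the interval $-1\le k^2<0$, where $q<0$. By \rf{PD}, $D(z_n)$
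depends only on $Q=q^2$. It is thus the same as for the positive nome $|q|$ and
exceeds $\theta_3^2(|q|)$. As $\kappa^2=-\theta_2^4(|q|)$, we get
$\omega_\beta^2(n)>\theta_4^4(|q|)>0$.

Finally, consider large $n$. Near $z=1$ the function $1/P$ is a local coordinate,
and $\omega-P$ is analytic in $1/P$ and $k^2$ and odd in $1/P$. On a compact
neighbourhood of the segment, and for all sufficiently large $n$, there is
therefore a root of $P=n$ close to $z=1$ that is analytic in $k^2$. It agrees with
$z_n$ near $k=0$, hence everywhere. So \rf{uv} holds uniformly, and the sums
\rf{Ep},\rf{Ea} converge uniformly in a neighbourhood of the segment.

Dividing the sums by $w$ we get \rf{main}. All $\delta(n)$ vanish at $k=0$, so
$H(0)=-1$. It follows that $\hat E_1/k$ is analytic for $|k^2|<1$, and \rf{kser}
converges for every finite spin.

\section{Large-order behaviour of the short string expansion}

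\subsection{Expansion in powers of the spin}

To use \rf{main} we need to know where a disc in the $\cS$ plane is mapped in the
$k^2$ plane. Let
\begin{equation}
s=-\cS\ ,\qquad m=\frac{k^2}{k^2-1}\ ,
\end{equation}
so that $|k^2|\le1$ is equivalent to $\re m\le\ha$. Then \rf{cl} becomes
\begin{equation}\label{sm}
s=\frac2\pi\sqrt{1-m}\,\big[\KK(m)-\EE(m)\big]
=\frac{2m}\pi\int_0^{\pi/2}\!d\chi\,\sin^2\chi\,
\sqrt{1-\frac{m\cos^2\chi}{1-m\sin^2\chi}}\equiv\frac m2\big[1-g(m)\big]\ .
\end{equation}
The Taylor coefficients of $1-\sqrt{1-y}$ are non-negative, and hence so are those
of $g$. Also $g(0)=0$, and $g<1$ on $(0,1)$. Solving $m=2s/(1-g(m))$ by iteration
shows that $m(s)$ has non-negative Taylor coefficients too. By Pringsheim's
theorem its nearest singularity is on the positive axis. Now
\begin{equation}\label{ds}
s'(m)=\frac{2\EE(m)-\KK(m)}{\pi\sqrt{1-m}}\ ,
\end{equation}
and the decreasing function $2\EE-\KK$ has a single zero $m_c\approx0.826$ in
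$(0,1)$. The radius of convergence of $m(s)$ is thus $\cS_c=s(m_c)\approx0.308$.
This is also the radius of the classical series $\cE_0/\sqrt{2\cS}$, which is
analytic for $|m|<1$, while $d\cE_0/d\cS=1/k$ inherits the branch point of $m(s)$.

At $m=\ha$ we have $K_0\equiv\KK(\ha)=\Gamma(\frac14)^2/(4\sqrt\pi)$, and
Legendre's relation gives $2\EE(\ha)-K_0=\pi/(2K_0)>0$. Hence $m_c>\ha$, and
$s(\ha)=\cS_*$ is the number in \rf{rad}. Positivity of the coefficients implies
\begin{equation}
|m(s)|\le m(|s|)\le\ha\qquad{\rm for}\qquad|s|\le\cS_*\ .
\end{equation}
So the closed disc $|s|\le\cS_*$ is mapped into the domain of analyticity of $H$.
The point $m=\ha$, i.e.\ $k^2=-1$, is reached only at $s=\cS_*$. In terms of $m$,
\rf{main} reads
\begin{equation}
\frac{\hat E_1}{\sqrt{2\cS}}
=-\frac{\sqrt{1-2m}+\sqrt{1-m}\;H}{m\sqrt{1-g(m)}}\ .
\end{equation}
The numerator vanishes at $m=0$, and $|g(m)|\le g(|m|)<1$. The only singularity in
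the closed disc is therefore the branch point of $\sqrt{1-2m}$.

From \rf{ds} we find at $m=\ha$
\begin{equation}
s'=\frac1{\sqrt2K_0}\ ,\qquad \frac{s}{s'}=\varrho=\frac{K_0^2}\pi-\frac12\ ,\qquad
\frac{s''}{s'}=-2\varrho\ .
\end{equation}
With $u=1-s/\cS_*$ this gives $\ha-m=\varrho u(1-\varrho^2u+\dots)$, and the
singular part is
\begin{equation}
-\sqrt{\frac{1-2m}{2ms}}=-\big(2\sqrt2K_0\big)^{1/2}\,u^{1/2}
\Big[1+\ha(1+2\varrho-\varrho^2)\,u+O(u^2)\Big]\ .
\end{equation}
The coefficients of $s^n$ in $u^{1/2}$ and $u^{3/2}$ are, respectively,
\begin{equation}
-\frac{\cS_*^{-n}}{2\sqrt\pi\,n^{3/2}}\Big[1+\frac3{8n}+O(n^{-2})\Big]\ ,\qquad
\frac{3\,\cS_*^{-n}}{4\sqrt\pi\,n^{5/2}}\big[1+O(n^{-1})\big]\ .
\end{equation}
Darboux's theorem then gives \rf{asy}, which completes the proof of
(i).\footnote{For $n=2,3,4$ the two terms shown in \rf{asy} give
$2.22,\,-7.12,\,22.9$, while \rf{low} gives $2.19,\,-6.84,\,22.5$. The
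contribution of $H$ is exponentially smaller at large $n$ but need not be small
at low orders. In the periodic case, for example, $a_{21}\approx-0.21$.}

\subsection{Expansion in powers of $k^2$ and the cusp anomaly}

The large-order behaviour of $e_n$ is governed by the point $k^2=1$. The known
limit \cite{ft,bdfpt} along the real axis is not sufficient here, as we need it in
complex directions as well.

Substituting $D^2=L^2+w^2y^2$ and $P=1+wX$ in \rf{dP}, we get
\begin{align}
X_\beta&=\int_0^y\frac{(u^2+1-r)\,du}{\sqrt{(u^2+1)(u^2+k^2)}}\ , &
\frac{\omega_\beta}w&=\sqrt{y^2+1+k^2}\ ,\label{Xb}\\
X_\phi&=\int_0^y\frac{(u^2+2+2k-2r)\,du}{\sqrt{(u^2+(1+k)^2)(u^2+4k)}}\ , &
\frac{\omega_\phi}w&=\sqrt{y^2+(1+k)^2}\ .\label{Xp}
\end{align}
Let $\eta=1/w$. Legendre's relation can be written as
\begin{equation}\label{leg}
r=1-\frac{\EE(1-k^2)-\eta}{\KK(1-k^2)}\ ,
\end{equation}
and the right-hand side is analytic at $(k,\eta)=(1,0)$. We shall temporarily
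treat $k$ and $\eta$ as independent variables near this point, with $r$ defined by
\rf{leg}.

At the point itself $r=0$ and $X_\beta=X_\phi=y$. Nearby, $X-y$ is analytic and
uniformly small in a fixed neighbourhood of $[0,\infty]$ on the Riemann sphere, so
$X(y)$ can be inverted. Then
\begin{equation}
\Psi(x;k,\eta)=\frac\omega w-x\ ,\qquad x=X+\eta\ ,
\end{equation}
is jointly analytic for $x$ in a smaller such neighbourhood. At large $x$,
\rf{Xb},\rf{Xp} give
\begin{equation}
\Psi_\beta=d_\beta+\frac{1-r}x+O(x^{-2})\ ,\qquad
\Psi_\phi=d_\phi+\frac{2(1-r)}x+O(x^{-2})\ .
\end{equation}
Each constant has the form $d_0(k)+\eta\,d_1(k)$, with $d_0,d_1$ analytic at $k=1$.
By \rf{uv} it vanishes for $\eta=1/w(k)$. Since $w$ has a logarithmic singularity
at $k=1$, this forces $d_0=d_1=0$.

Now let $k^2$ lie in a small disc around 1, cut along $[1,\infty)$. There
\begin{equation}
w=\frac1\pi\ln\frac{16}{1-k^2}+O\big((1-k^2)\ln(1-k^2)\big)\ ,
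\end{equation}
so $\eta=1/w$ is small and has a small argument. The relation
$\delta(n)=w\Psi(n\eta)$ continues all modes $n\ge2$ from real $k$ to this cut disc.
For $n=1$ it gives the upper band edge in place of the average, which changes
$k\hat E_1$ by a function analytic at $k=1$. Up to such a function,
$k\hat E_1=\sum_{n\ge1}\Theta(n\eta)$, where
\begin{align}
\Theta^{\rm p}(x)&=2\Psi_\beta(x)+\Psi_\phi(x)-4\Psi_\phi(2x)\ ,\nonumber\\
\Theta^{\rm a}(x)&=2\Psi_\beta(x)+\Psi_\phi(x+\eta)-2\Psi_\phi(2x-\eta)
-2\Psi_\phi(2x+\eta)\ .
\end{align}
Both functions are analytic at $x=\infty$ and are $O(x^{-2})$ there. The
Euler--Maclaurin formula along the ray $\arg x=\arg\eta$ gives, uniformly,
\begin{equation}
\sum_{n\ge1}\Theta(n\eta)=\frac{I(k,\eta)}\eta-\frac12\Theta(0)+O(\eta)\ ,\qquad
I(k,\eta)=\int_0^\infty dx\;\Theta(x)\ .
\end{equation}
The function $I$ is analytic at $(1,0)$, and its value there is the integral
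familiar from \cite{ft},
\begin{equation}
I(1,0)=\int_0^\infty dx\,\Big[2\sqrt{x^2+2}+\sqrt{x^2+4}+5x-8\sqrt{x^2+1}\Big]
=-3\ln2\ .
\end{equation}
Since $k-1$ is exponentially small in $1/|\eta|$, we conclude that throughout the
cut disc
\begin{equation}\label{long}
H(k^2)=-\frac{3\ln2}\pi\ln\frac1{1-k^2}+{\rm const}
+O\Big(\frac1{\ln(1-k^2)}\Big)\ .
\end{equation}

Combined with section 4, this shows that $H$ is analytic in a disc of radius
greater than 1, cut along $[1,\infty)$. By the transfer theorem of Flajolet and
Odlyzko \cite{fo}, a function analytic in such a domain and of order
$1/\ln(1-k^2)$ near $k^2=1$ has Taylor coefficients $O(\frac1{n\ln n})$. The
logarithm in \rf{long} contributes $-\frac{3\ln2}{\pi n}$, and $\sqrt{1+k^2}$ in
\rf{main} contributes $O(n^{-3/2})$. This proves \rf{cusp} and completes the proof
of (ii).

\appendix
\section*{Appendix A: Absence of level crossing}
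\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove \rf{nocross} by finding a differential equation for the critical
value $W$. In this Appendix all elliptic functions have parameter
$\mu=1-e^{-\xi}$. With $\Delta=(\cos^2\chi+e^{-\xi}\sin^2\chi)^{1/2}$, let
\begin{equation}\label{ints}
(\EE,\ \KK,\ I_c,\ I_s)=\int_0^{\pi/2}d\chi\,
\Big(\Delta,\ \frac1\Delta,\ \frac{\cos^2\chi}\Delta,\ \frac{\sin^2\chi}\Delta\Big)\ .
\end{equation}
These integrals are continuous up to $|\im\xi|=\pi$. For $0\le\im\xi\le\pi$ we have
$-\frac\pi2\le\arg\Delta\le0$, and $\arg\Delta$ is close to zero near $\chi=0$.
So none of the four vanishes, and
\begin{equation}\label{args}
\arg\EE\in(-\tfrac\pi2,0]\ ,\qquad
\arg\KK,\ \arg I_c,\ \arg I_s\in[0,\tfrac\pi2)\ .
\end{equation}
The conjugate statement holds in the lower half of the strip.

At the critical point the Jacobi functions of $Lv_c$ satisfy
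\begin{equation}
\dn^2=\EE/\KK\ ,\qquad \sn^2=I_s/\KK\ ,\qquad \cn^2=I_c/\KK\ .
\end{equation}
These are finite and non-zero. Thus $v_c$ continues analytically over the strip
from its value $\frac\pi4$ at $\xi=0$, where $W=0$.

The heat equation $4p\,\partial_p\theta_4=-\theta_4''$ implies
$4p\,\partial_pZ=-Z''-2ZZ'$. At $v=v_c$ we have $Z'=0$, so
\begin{equation}
p\,\frac{dW}{dp}=-\tfrac14Z''(v_c)=\ha\,\mu L^3\sn\cn\dn\ .
\end{equation}
Using $p\,d\mu/dp=\mu(1-\mu)L^2$ we obtain
\begin{equation}\label{h}
\frac{dW}{d\xi}=h(\xi)\equiv\frac1\pi\sqrt{\frac{\EE\,I_c\,I_s}{\KK}}\ ,\qquad
h(0)=\frac14\ .
\end{equation}
By \rf{args} the expression under the square root has argument in $(-\pi,\pi)$.
Hence $\re h>0$ in the closed strip, and $\re W$ increases strictly with $\re\xi$.

It remains to study the imaginary axis $\xi=i\vartheta$, where we may take
$0<\vartheta\le\pi$. The ratio in \rf{h} is unchanged if $\Delta$ in \rf{ints} is
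replaced by
\begin{equation}
\tilde\Delta=e^{\xi/4}\Delta
=\big(\cos\tfrac\vartheta2+i\sin\tfrac\vartheta2\,\cos2\chi\big)^{1/2}\ .
\end{equation}
The reflection $\chi\to\frac\pi2-\chi$ conjugates $\tilde\Delta$. So the new
integrals $\tilde\EE,\tilde\KK$ are real and positive, $\tilde I_s$ is the conjugate
of $\tilde I_c$, and $h>0$. Moreover, $\re\tilde I_c=\ha\tilde\KK$ and
$|\arg\tilde I_c|\le\frac\vartheta4$. With $y=\sin^2\frac\vartheta4\le\ha$ this gives
\begin{equation}
|\tilde I_c|^2\le\frac{\tilde\KK^2}{4(1-y)}\ .
\end{equation}
Laplace's integral for the Legendre functions $P_{\pm1/2}(\cos\frac\vartheta2)$
\cite{ww} yields
\begin{equation}
\tfrac2\pi\tilde\EE={}_2F_1(-\ha,\tfrac32;1;y)\le1-\tfrac34y\ ,\qquad
\tfrac2\pi\tilde\KK={}_2F_1(\ha,\ha;1;y)\le\tfrac2\pi\KK(\ha)<1.2\ .
\end{equation}
Therefore
\begin{equation}
\pi^2h^2\le\frac{\tilde\EE\,\tilde\KK}{4(1-y)}
<\frac{\pi^2}{16}\cdot1.2\cdot\frac{1-\frac34y}{1-y}\le\frac{3\pi^2}{32}<1\ .
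\end{equation}
It follows that $W(i\vartheta)=i\int_0^\vartheta h(i\vartheta')\,d\vartheta'$ is
purely imaginary, with $0<|W|<1$. Off the imaginary axis $\re W\neq0$, by the
monotonicity shown above. In neither case is $iW$ an integer, which proves
\rf{nocross}.

\section*{Appendix B: Low-order coefficients}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Up to terms $O(q^6)$, the non-zero integrals \rf{Bj}--\rf{Aj} are
\begin{equation}
\begin{array}{ll}
A_1=8q+160q^3-1536q^4+21808q^5\ , & C_1=8q+16q^2+32q^3+32q^4+48q^5\ ,\\
A_3=-32q^2-1792q^4+20480q^5\ , & C_3=-32q^2-192q^3-576q^4-1344q^5\ ,\\
A_5=256q^3+23552q^5\ , & C_5=256q^3+2560q^4+12032q^5\ ,\\
A_7=-2560q^4\ , & C_7=-2560q^4-35840q^5\ ,\\
A_9=28672q^5\ , & C_9=28672q^5\ ,\\
B_1=8q^2-64q^3+784q^4-10880q^5\ , & B_3=-32q^4+256q^5\ .
\end{array}
\end{equation}
They satisfy \rf{sr} and the two $n=1$ relations $1+C(2)=w$ and
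$1+A(1)+B(2)=\ha(w+\sqrt{w^2+\kappa^2})$, which test every entry. Equation
\rf{alla} becomes
\begin{align}
\kappa E_1^{\rm a}={}&-4q+4q^2+32q^3-956q^4+17688q^5
-\zeta(3)\,(96q^2+192q^3+4288q^4-40640q^5)\nonumber\\
&+\zeta(5)\,(960q^3+4480q^4+68160q^5)-\zeta(7)\,(10080q^4+69440q^5)\nonumber\\
&+114240\,\zeta(9)\,q^5+O(q^6)\ .\label{qser}
\end{align}
To pass to the spin we use
\begin{align}
\cS&=8q\,(1+10q+56q^2+244q^3+914q^4+\dots)\ ,\nonumber\\
\frac1{\kappa\sqrt{2\cS}}&=\frac1{16q}
\big(1-5q+\tfrac{15}2q^2-\tfrac92q^3+\tfrac{139}8q^4+\dots\big)\ ,
\end{align}
and arrive at \rf{low}. The corresponding 1-loop term in $E^2/\sql$ is
\begin{align}
2\cE_0E_1^{\rm a}={}&-\cS+\big[\tfrac38-3\zeta(3)\big]\cS^2
+\big[-\tfrac9{16}+\tfrac{15}4\zeta(3)+\tfrac{15}4\zeta(5)\big]\cS^3\nonumber\\
&+\big[\tfrac{337}{512}-\tfrac{295}{32}\zeta(3)-\tfrac{65}8\zeta(5)
-\tfrac{315}{64}\zeta(7)\big]\cS^4+\dots\ .
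\end{align}
The same expression is obtained from eq.~(2.4) and Appendix B of \cite{gv}, for
mode number one, by multiplying by twice the classical energy and sending the
$S^5$ momentum to zero.

In the periodic case \rf{allp} gives
\begin{align}
&a_{01}=\tfrac32-4\ln2\ ,\qquad
a_{11}=-\tfrac{23}{16}+\tfrac32\ln2+\tfrac34\zeta(3)\ ,\nonumber\\
&a_{21}=\tfrac{689}{256}-\tfrac{63}{32}\ln2-\tfrac{15}{32}\zeta(3)
-\tfrac{15}{16}\zeta(5)\ ,
\end{align}
as found in \cite{bdfpt}. The $\ln2$ and $\zeta(3)$ terms in $a_{01}$ and $a_{11}$
are those of \cite{tt}. The rational terms differ from the ones obtained there
with the $\sigma$-independent modes projected out.

\section*{Appendix C: The $\zeta(3)$ term to all orders in the spin}
\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}

The series multiplying $\zeta(3)$ in \rf{alla} can be summed in closed form. Let
$\Sigma=w^2+\kappa^2$. Expanding \rf{dP} at large $D$ and comparing the $n^{-3}$
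terms with \rf{pf}, we find
\begin{equation}
A_3+2B_3+2B_1=\tfrac13c\Sigma-\tfrac16\kappa^2w^2-c^2\ ,\qquad
C_3+C_1=\tfrac13(c\Sigma+\kappa^2w^2)-2c^2\ .
\end{equation}
Only $B_1$ is left to compute. In terms of $\Lambda=\omega_\beta^2/w^2$, \rf{Bj}
reads
\begin{equation}
B_1=\frac{w^2}{2\pi}\int_1^{1+k^2}\frac{\Lambda\,(\Lambda-k^2-r)\,d\Lambda}
{\sqrt{\Lambda(\Lambda-k^2)(\Lambda-1)(1+k^2-\Lambda)}}\ .
\end{equation}
The quartic is even in $\Lambda-\ha(1+k^2)$. The odd part of the numerator gives
an elementary integral, and the even part gives complete elliptic integrals of
parameter $4k^2/(1+k^2)^2$. After a Landen transformation,
\begin{equation}
B_1=\frac c4+\frac{w^2}{2\pi}\big[\EE(k^4)-(1+k^2)\,r\,\KK(k^4)\big]\ .
\end{equation}
The coefficient of $\zeta(3)$ in $\kappa E_1^{\rm a}$ is therefore
\begin{equation}
2A_3+4B_3+C_3=c\,(\Sigma-2-4c)
-\frac{2w^2}\pi\big[\EE(k^4)-(1+k^2)\,r\,\KK(k^4)\big]\ .
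\end{equation}
Its expansion reproduces the $\zeta(3)$ term in \rf{qser}. In the periodic case
one is to subtract $6C_3$ from this expression.

\end{document}
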